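\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathrm P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\title{Gibbs Measures of the Membrane Model\\ with an Arbitrary Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify infinite volume states of the interface $\phi:\Z^d\to\R$ with energy $\sum V(\Delta\phi(x))$. The potential $V$ need not be convex, even, continuous or finite. In every dimension, the field $\Delta\phi$ is i.i.d.\ in each of its ergodic Gibbs states, so the phase coexistence known for non-convex gradient models does not occur. A translation invariant Gibbs measure for $\phi$ is unique up to a vertical shift. For even $V$ it exists if and only if $d\ge5$ and $e^{-V}$ has a finite moment of order $d/(d-2)$. When $V$ is a bounded perturbation of a function with bounded second derivative, we determine all Gibbs measures, with no invariance or growth assumption. This extends the classical description of Gaussian Gibbs fields. For $V(s)=|s|^p$ and $d\ge2$, the description holds exactly when $p\le2$.
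\end{abstract}

\section{Introduction}

This article concerns the infinite volume states of the membrane model, the random field $(\phi(x))_{x\in\Z^d}$ with formal distribution
\[
\exp\Big(-\sum_{x\in\Z^d}V(\Delta\phi(x))\Big)\prod_{x\in\Z^d}d\phi(x),
\qquad \Delta\phi(x)=\sum_{y\sim x}(\phi(y)-\phi(x)).
\]
Our standing assumption is that $V:\R\to(-\infty,+\infty]$ is Borel and bounded below, with $0<\int e^{-V}<\infty$. The inverse temperature is absorbed in $V$. After adding a constant, $f:=e^{-V}$ is a bounded probability density.

There are two notions of infinite volume state, one for the heights $\phi$ and one for the Laplacian field $\eta=\Delta\phi$. For a finite set $\Lambda\subset\Z^d$, let $\bar\Lambda$ consist of $\Lambda$ and its neighbors, and put
\[
f_\Lambda(\eta)=\prod_{x\in\Lambda}f(\eta(x)),\qquad
Z_\Lambda(\eta)=\int_{\R^\Lambda}f_{\bar\Lambda}(\eta+\Delta\psi)\,d\psi ,
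\]
where $\psi$ is extended by $0$. The integral is finite, since $f$ is bounded and $\psi\mapsto(\Delta\psi)|_\Lambda$ is a bijection of $\R^\Lambda$. The law of $\phi$ is a \emph{Gibbs measure} if, for every finite $\Lambda$, we have $Z_\Lambda(\eta)>0$ a.s.\ and
\begin{equation}\label{e.DLR}
\E F(\phi)=\E\bigg[\frac1{Z_\Lambda(\eta)}\int_{\R^\Lambda}F(\phi+\psi)f_{\bar\Lambda}(\eta+\Delta\psi)\,d\psi\bigg]
\end{equation}
for all measurable $F\ge0$. These are the DLR equations. The law of a field $\eta\in\R^{\Z^d}$ is a \emph{Laplacian Gibbs measure} if the same holds with $F(\eta)$ and $F(\eta+\Delta\psi)$ in place of $F(\phi)$ and $F(\phi+\psi)$. The second notion is the analogue of a gradient Gibbs measure, and it remains meaningful when the heights are delocalized.

We determine the translation invariant states of both types for every $V$ as above. We determine all states, invariant or not, under the condition
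\begin{equation}\label{e.Q}
V=V_0+W,\qquad V_0\in C^2(\R),\quad \sup|V_0''|<\infty,\quad \sup|W|<\infty. \tag{Q}
\end{equation}
Nothing in \eqref{e.Q} has to be small, $V_0$ need not be convex, and $W$ is only Borel.

\subsection{Background and Motivation}

For quadratic $V$ the classification problem was solved by Rozanov, Dobrushin and K\"unsch; see \cite[Chapter 13]{G11}. Gibbs measures exist only for $d\ge5$, and the extremal ones are the translates of one centered Gaussian field by the biharmonic functions. The proofs rely on the linearity of Gaussian conditional means.

For other potentials, the problem has mostly been studied for the gradient model with energy $\sum V(\nabla\phi)$. Funaki and Spohn \cite{FS97} proved that for uniformly convex $V$ there is one tempered ergodic gradient Gibbs measure for each tilt, and Sheffield \cite{S05} treated general convex potentials. Uniqueness survives certain small non-convex perturbations \cite{CD12}, but it fails in general. Biskup and Koteck\'y \cite{BK07} found two ergodic states of zero tilt in $d=2$ when $e^{-V}$ is a suitable mixture of two Gaussians. We refer to \cite{BCS26} for recent results on non-convex gradient models.

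For the non-Gaussian membrane model, the available results concern particular boundary conditions. The case $d=1$ is an integrated random walk, studied for general potentials in \cite{CD09}. The work closest to ours is that of Thoma \cite{T21}, who assumes that $V$ is even, uniformly convex and $C^3$, with bounded second and third derivatives. He shows that in $d\ge5$ the measures with zero boundary condition converge, and that $\Delta\phi$ is i.i.d.\ in the limit. Sellke \cite{S24} proved tightness of the heights with zero boundary condition in $d\ge5$ for even monotone potentials with $V'(s)\ge\min(\varepsilon s,(1+\alpha)/s)$ for $s>0$, where $\alpha>2$. These results leave open which other states exist, and whether a non-convex potential can produce coexisting phases as in \cite{BK07}. We know of no earlier classification for a non-quadratic potential in $d\ge2$.

The question can also be read as one about equivalence of ensembles. A local change of $\phi$ conserves the formal sum $\sum_x h(x)\eta(x)$ for every harmonic function $h$. A Laplacian Gibbs measure is thus a canonical Gibbs measure for non-interacting spins with infinitely many conservation laws. For a single conservation law, theorems of de Finetti type are classical \cite{G79,DF90}.

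\subsection{Statement of Main Results}

Let $D=\{t\in\R:\int e^{ts}f(s)\,ds<\infty\}$, an interval containing $0$. For $t\in D$, let $\nu_t$ be the probability measure proportional to $e^{ts}f(s)\,ds$. We write $m(t)$ for its mean when this exists. The function $m$ is strictly increasing. Let $\cH_D$ be the set of $h:\Z^d\to D$ with $\Delta h=0$, and for $h\in\cH_D$ put
\[
\PP_h=\bigotimes_{x\in\Z^d}\nu_{h(x)} .
\]

\begin{theo}[Invariant Laplacian Fields]\label{t.inv}
Let $d\ge1$. The translation invariant Laplacian Gibbs measures are exactly the mixtures $\int\nu_t^{\otimes\Z^d}\pi(dt)$, where $\pi$ is a probability measure on $D$. In particular the ergodic ones are i.i.d., and at most one of them has any given mean.
\end{theo}

No moment assumption is made on the measure. The theorem covers double wells, hard-core constraints and the potentials of \cite{BK07}, at every temperature.

\begin{theo}[All Laplacian Fields]\label{t.all}
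Let $d\ge1$ and assume \eqref{e.Q}. Then $\pi\mapsto\int\PP_h\,\pi(dh)$ is a bijection from the probability measures on $\cH_D$ to the Laplacian Gibbs measures. The extremal Laplacian Gibbs measures are the $\PP_h$.
\end{theo}

We turn to the heights. For $d\ge3$, let $G$ be the Green's function, so that $\Delta G=-\1_0$ and $G(x)\asymp(1+|x|)^{2-d}$. For $d\ge5$, set
\[
D_*=\Big\{t\in D:\int|s|^{d/(d-2)}\,\nu_t(ds)<\infty\Big\}.
\]
Sums over $\Z^d$ are limits of sums over the cubes $\Box_n=[-n,n]^d\cap\Z^d$.

\begin{theo}[Invariant States of the Interface]\label{t.hinv}
If $d\le4$, no Gibbs measure has a translation invariant Laplacian field. If $d\ge5$, the Gibbs measures with a translation invariant Laplacian field are exactly the laws of
\begin{equation}\label{e.rep}
\phi(x)=u(x)-\sum_{y\in\Z^d}G(x-y)\big(\eta(y)-m(t)\big),
\end{equation}
where $(t,u)$ is random with $t\in D_*$ and $\Delta u\equiv m(t)$, and $\eta$ has law $\nu_t^{\otimes\Z^d}$ given $(t,u)$. The law of $\phi$ is translation invariant if and only if $u$ is a.s.\ a constant function, which forces $m(t)=0$.
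\end{theo}

Thus there is at most one translation invariant Gibbs measure, up to adding an independent random constant. For even $V$, the equation $m(t)=0$ forces $t=0$, so such a measure exists if and only if
\[
d\ge5\qquad\text{and}\qquad\int|s|^{d/(d-2)}e^{-V(s)}\,ds<\infty .
\]

For the last theorem, let $d\ge5$, and call $h\in\cH_D$ \emph{localizing} if
\begin{equation}\label{e.loc}
\sum_{y\in\Z^d}\E\min\big(1,\,G(y)^2(\eta(y)-\eta'(y))^2\big)<\infty,
\end{equation}
where $\eta,\eta'$ are independent with law $\PP_h$. For such $h$, Lemma \ref{l.series} gives a field $\Phi_h(\eta)$ with $\Delta\Phi_h(\eta)=\eta$. It is the series $-G*\eta$ with a deterministic centering.

\begin{theo}[All States of the Interface]\label{t.hall}
Assume \eqref{e.Q}. If $d\le4$, there is no Gibbs measure. If $d\ge5$, the extremal Gibbs measures are exactly the laws of $\Phi_h(\eta)+u$, where $h$ is localizing, $\eta$ has law $\PP_h$, and $u$ is a deterministic harmonic function.

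Suppose in addition that $\inf V_0''>0$, and let $I$ be the Cram\'er transform of $\nu_0$. Then for $d\ge5$, taking the mean of $\phi$ is a bijection from the extremal Gibbs measures to the solutions $u:\Z^d\to\R$ of
\begin{equation}\label{e.EL}
\Delta\big(I'(\Delta u)\big)=0 .
\end{equation}
\end{theo}

Every Gibbs measure is a mixture of extremal ones \cite[Theorem 7.26]{G11}, so the description is complete. For quadratic $V$, equation \eqref{e.EL} is $\Delta^2u=0$ and we recover the Gaussian theorem.

\begin{remark}
For $V(s)=\frac{1+\alpha}2\log(1+s^2)$ with $\alpha>0$, condition \eqref{e.Q} holds and $D=\{0\}$. There is exactly one Laplacian Gibbs measure, and a Gibbs measure exists if and only if $d\ge5$ and $\alpha>d/(d-2)$. This threshold is below the exponent $2$ in \cite{S24}.
\end{remark}

Condition \eqref{e.Q} holds for $|s|^p$ with $0<p\le2$, as one sees by taking $V_0(s)=(1+s^2)^{p/2}$. This range of exponents cannot be enlarged.

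\begin{prop}\label{p.counter}
Let $d\ge2$ and $V(s)=|s|^p+\mathrm{const}$ with $p>2$. Then some Laplacian Gibbs measure is not a mixture of the $\PP_h$, and Gibbs measures exist even for $d\le4$.
\end{prop}

We do not classify the non-invariant states of such potentials.

\subsection{Notation and Proof Outline}

Distances in $\Z^d$ are graph distances. We write $\1_x$ for the indicator of $\{x\}$, $\inner{\cdot,\cdot}$ for the usual pairing, and $\eta_\Lambda$ for the restriction of $\eta$ to $\Lambda$. Let $\cC$ be the space of finitely supported functions on $\Z^d$, and let $\cY=\Delta\cC$. For $S\subset\Z^d$, the spaces $\cC_S$ and $\cY_S$ consist of the elements of $\cC$ and $\cY$ supported in $S$.

We treat the two types of states together. When only a Laplacian Gibbs measure is given, test functions depend on $\phi$ only through $\eta$, and the shift $\phi\mapsto\phi+\psi$ means $\eta\mapsto\eta+\Delta\psi$.

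The DLR equations tell us how the law of $\eta$ responds to shifts in $\cY$. We would like to shift $\eta$ by $\1_x$, which is not in $\cY$. We shift instead by $\1_x+e\in\cY$, where the compensating profile $e$ is small in $\ell^2$. This device appears in \cite[Section 4]{T21}, where $e$ is built from Poisson kernels and is used to compute single-site marginals with zero boundary condition. If $V''$ is bounded, the profile changes the energy by $\sum_ye(y)V'(\eta(y))+O(\|e\|_2^2)$. In a general state the linear term is not small. We show that it converges in probability as $\|e\|_2\to0$, and its limit is $-h(x)$.

The main difficulty is that for a general potential, an arbitrarily small shift can change the energy by a large or infinite amount. We therefore write the weights on a sparse random set as mixtures of smooth weights, and we allow $e$ to live only on that set. The relation $\1_x+e\in\cY$ must still hold exactly, so an explicit formula for $e$ is no longer available. We obtain $e$ by counting dimensions: a cube of side $n$ contains order $n^d$ usable sites, and there are only $O(n^{d-1})$ constraints.

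Section \ref{s.shift} records the shift identity. Section \ref{s.profile} constructs the profiles, and Section \ref{s.smooth} constructs the smooth weights. In Section \ref{s.marg} we combine them to compute the marginals of $\eta$. The main results are proved in Section \ref{s.proofs}, using facts on mixtures and random series collected in Section \ref{s.aux}.

Apart from classical facts, we use one outside result, and only for Theorems \ref{t.inv} and \ref{t.hinv}. For $d=2$ it follows from \cite{BLMS22}.

\begin{theo}[Bou-Rabee \cite{B26}, Theorem 1.1]\label{t.BR}
Let $d\ge1$. A random harmonic function on $\Z^d$ with a translation invariant law is almost surely a constant function.
\end{theo}

\section{The Shift Identity}\label{s.shift}

In this section we put the DLR equations in a form that has no partition function and no division by $f$. We also check that the candidate measures are Gibbs.

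\begin{lem}\label{l.shift}
Under a Gibbs or Laplacian Gibbs measure, $f(\eta(x))>0$ a.s.\ for all $x$. If $\psi\in\cC$, $k=\Delta\psi$, and $K\supset\supp k$ is finite, then for all measurable $F\ge0$,
\begin{equation}\label{e.shift}
\E\big[F(\phi+\psi)f_K(\eta+k)\big]=\E\big[F(\phi)f_K(\eta-k)\big].
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from \eqref{e.DLR} applied to the indicator of $\{f(\eta(x))=0\}$. Choose $\Lambda\supset K\cup\supp\psi$. By \eqref{e.DLR}, the left side of \eqref{e.shift} is
\[
\E\bigg[\frac1{Z_\Lambda(\eta)}\int_{\R^\Lambda}F(\phi+\chi+\psi)\,f_K(\eta+\Delta\chi+k)\,f_K(\eta+\Delta\chi)\,f_{\bar\Lambda\setminus K}(\eta+\Delta\chi)\,d\chi\bigg].
\]
Replace $\chi$ by $\chi-\psi$. The last factor is unchanged, and \eqref{e.DLR} identifies the result with the right side of \eqref{e.shift}.
\end{proof}

\begin{lem}\label{l.easy}
For $h\in\cH_D$, the measure $\PP_h$ is a Laplacian Gibbs measure. Let $\Phi$ be a measurable map, defined on a $\cY$-invariant set of full $\PP_h$-measure, such that
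\begin{equation}\label{e.equiv}
\Delta\Phi(\eta)=\eta,\qquad\Phi(\eta+\Delta\psi)=\Phi(\eta)+\psi\quad(\psi\in\cC).
\end{equation}
Then the law of $\Phi(\eta)+u$ under $\PP_h$ is a Gibbs measure for every harmonic $u$.
\end{lem}

\begin{proof}
Under $\PP_h$, the vector $\eta_{\bar\Lambda}$ is independent of the other coordinates, with density proportional to $f_{\bar\Lambda}(\eta)\exp\inner{h_{\bar\Lambda},\eta_{\bar\Lambda}}$. The exponential factor is constant on each coset of $\Delta\R^\Lambda$, because $\inner{h,\Delta\psi}=\inner{\Delta h,\psi}=0$. Fubini's theorem along these cosets gives $Z_\Lambda>0$ a.s.\ and the DLR equation for $\eta$. For the second claim, apply that equation to $\eta\mapsto F(\Phi(\eta)+u)$.
\end{proof}

We also note that the ratio inside the expectation in \eqref{e.DLR} is the conditional expectation of $F$ given the events invariant under shifts by $\R^\Lambda$. In particular, both Gibbs properties are preserved when we condition on a random variable that is invariant under all shifts by $\cC$.

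\section{Compensating Profiles on Random Sets}\label{s.profile}

Let $B\subset\Z^d$ contain each site independently with probability $p$. In this section $S$ is one of two sets:
\begin{itemize}
\item the set $B$ itself, for some $p\in(0,1]$;
\item the set of $x\in B$ with no other point of $B$ within distance $2$, for $p=1/2$.
\end{itemize}
Let $w:\Z^d\to[1,\infty]$ be a random field with a translation invariant law, finite exactly on $S$. It need not be independent of anything or have any moments. We write $\|e\|_w^2=\sum_{x\in S}w(x)e(x)^2$ for functions supported in $S$, and $\ell^2(S,w)$ for the corresponding Hilbert space.

\begin{prop}\label{p.profile}
Almost surely, the following hold for every finite $\Lambda$ and every $\varepsilon>0$.
\begin{itemize}
\item[(a)] For each $x\in\Lambda$ there is $\psi\in\cC$ with $\Delta\psi=\1_x+e$, where $\supp e\subset S\setminus\Lambda$ and $\|e\|_w<\varepsilon$.
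\item[(b)] If $d\le4$, there is $\psi\in\cC$ with $\psi(0)=1$, $\supp\Delta\psi\subset S\setminus\Lambda$ and $\|\Delta\psi\|_w<\varepsilon$.
\end{itemize}
In both cases $\psi$ can be taken to have rational values.
\end{prop}

Once a cube containing the support of $\psi$ is fixed, the support and normalization conditions are linear equations with integer coefficients. Rational solutions are therefore dense among all solutions. This proves the last sentence of the proposition, and it shows that the infima and suprema below are measurable.

The first step is a trace computation of the kind used to prove vanishing of $\ell^2$-cohomology for amenable groups \cite{CG86}.

\begin{lem}\label{l.dense}
Almost surely, $\cY_S$ is dense in $\ell^2(S,w)$. Consequently, for every finite $\Lambda$, the restriction map $\cY_S\to\R^{S\cap\Lambda}$ is onto, and $\cY_{S\setminus\Lambda}$ is dense in $\ell^2(S\setminus\Lambda,w)$.
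\end{lem}

\begin{proof}
For $x\in S$, let $\tau(x)$ be the squared distance in $\ell^2(S,w)$ from $w(x)^{-1/2}\1_x$ to $\cY_S$. Put $\tau(x)=0$ for $x\notin S$. The law of $\tau$ is translation invariant.

Since $\Delta$ is injective on $\cC$, the space $\Delta\R^{\Box_{n-1}}$ has codimension $|\Box_n\setminus\Box_{n-1}|$ in $\R^{\Box_n}$. Its intersection with $\ell^2(S\cap\Box_n,w)$ is a subspace of $\cY_S$, and has at most this codimension in $\ell^2(S\cap\Box_n,w)$. The squared distances from the vectors of an orthonormal basis to a subspace add up to its codimension. Hence
\[
\sum_{x\in\Box_n}\tau(x)\le|\Box_n\setminus\Box_{n-1}| .
\]
Taking expectations and letting $n\to\infty$ gives $\E\tau(0)=0$, which proves density.

The restriction map has dense image in a finite-dimensional space, so it is onto. Let $T$ be a linear right inverse. If $k_n\in\cY_S$ converges to a function that vanishes on $\Lambda$, then $k_n-T(k_n|_{S\cap\Lambda})$ lies in $\cY_{S\setminus\Lambda}$ and has the same limit.
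\end{proof}

\begin{proof}[Proof of Proposition \ref{p.profile}]
(a) Let $\Lambda'$ be the union of $\Lambda$ and the ball of radius $4$ about $x$. Consider the event
\[
\mathcal A=\{\1_x\in\cY+\cC_{S\setminus\Lambda'}\}.
\]
On $\{x\in S\}$, Lemma \ref{l.dense} a.s.\ gives $k\in\cY_S$ equal to $\1_x$ on $\Lambda'$, so $\mathcal A$ occurs. Now $\mathcal A$ depends on $B$ at distance at least $3$ from $x$, while $\{x\in S\}$ depends on $B$ within distance $2$. The two events are independent and the second has positive probability. Hence $\mathcal A$ has probability one.

So there is $a\in\cC_{S\setminus\Lambda}$ with $\1_x-a\in\cY$. By Lemma \ref{l.dense}, choose $k\in\cY_{S\setminus\Lambda}$ with $\|k-a\|_w<\varepsilon$. Then $e=k-a$ is as required.

(b) Define the translation invariant field
\[
N(x)=\sup\{|\psi(x)|:\psi\in\cC,\ \Delta\psi\in\cY_S,\ \|\Delta\psi\|_w\le1\}\in[0,\infty].
\]
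We claim that $N(0)=\infty$ a.s. For $z\in\Z^d$ and $\psi\in\cC$ we have
\begin{equation}\label{e.Kz}
\psi(z)+\psi(-z)-2\psi(0)=\inner{K_z,\Delta\psi},\qquad
\widehat K_z(\xi)=\frac{2-2\cos(\xi\cdot z)}{\sum_{i=1}^d(2-2\cos\xi_i)} .
\end{equation}
The function $\widehat K_z$ is bounded, so $K_z\in\ell^2(\Z^d)$. The inverse square of its denominator is not integrable when $d\le4$. Applying the Riemann--Lebesgue lemma outside an arbitrarily small neighborhood of $0$, we get $\|K_z\|_2\to\infty$ as $|z|\to\infty$.

We first show that a.s.\ $N$ is finite everywhere or nowhere. Let $z$ be a unit vector. By Poincar\'e recurrence, a.s.\ on $\{N(x)<\infty\}$ there is $n\ge1$ with $N(x+nz)<\infty$. The quantity
\[
\psi(x+nz)-\psi(x)-n\big(\psi(x+z)-\psi(x)\big)
\]
is a finite linear combination of second differences of $\psi$. By \eqref{e.Kz} and $w\ge1$, its absolute value is at most $C_n\|\Delta\psi\|_w$. Thus $N(x+z)<\infty$.

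Suppose that $N$ is finite everywhere with positive probability, and condition on this event. The law of $w$ remains translation invariant. Since $S$ is nonempty, $c:=\E[1/w(0)]>0$ under the conditioned law. The functional $\inner{K_z,\cdot}$ is continuous on $\ell^2(S,w)$, so its norm can be computed on the dense subspace $\cY_S$. By \eqref{e.Kz},
\[
\sum_{y\in\Z^d}\frac{K_z(y)^2}{w(y)}\le\big(N(z)+N(-z)+2N(0)\big)^2 .
\]
The right side is tight as $z$ varies. The left side is at most $\|K_z\|_2^2$ and has mean $c\|K_z\|_2^2$, so it exceeds $\frac c2\|K_z\|_2^2$ with probability at least $c/2$. Letting $|z|\to\infty$ gives a contradiction, and the claim follows.

Thus there are $\psi_n\in\cC$ with $\psi_n(0)=1$, $\Delta\psi_n\in\cY_S$ and $\|\Delta\psi_n\|_w\to0$. For each $x\in\Lambda$, fix a function $\psi^x$ as in (a), and put
\[
\psi_n'=\psi_n-\sum_{x\in\Lambda}\Delta\psi_n(x)\,\psi^x .
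\]
Then $\Delta\psi_n'\in\cY_{S\setminus\Lambda}$, $\|\Delta\psi_n'\|_w\to0$ and $\psi_n'(0)\to1$. Dividing by $\psi_n'(0)$ finishes the proof.
\end{proof}

\section{Smoothing the Single-site Weights}\label{s.smooth}

Fix a Gibbs or Laplacian Gibbs measure and a finite set $\Lambda$. In this section we replace $f$, at enough sites outside $\Lambda$, by smooth weights that depend on a random environment. The weights in $\Lambda$ are left untouched.

\begin{defi}\label{d.reg}
A \emph{regularization outside $\Lambda$} consists of the following objects on an extension of the probability space:
\begin{itemize}
\item a random element $\omega$, and a field $X\in\R^{\Z^d}$ with $X_\Lambda=\eta_\Lambda$;
\item a set $A\subset\Z^d\setminus\Lambda$, and for $x\in A$ a number $w(x)\in[1,\infty)$ and a function $b_x:\R\to[0,\infty)$, all depending measurably on $\omega$.
\end{itemize}
We put $b_x=f$ for $x\in\Lambda$, and $b_K(X)=\prod_{x\in K}b_x(X(x))$. We require three properties.
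\begin{itemize}
\item[(R1)] A.s.\ $b_x(X(x))>0$ for $x\in A\cup\Lambda$. If $\psi\in\cC$, $k=\Delta\psi$, $K=\supp k$, and $F\ge0$ is measurable and vanishes unless $K\subset A\cup\Lambda$, then
\[
\E\big[F(\omega,X+k,(\phi+\psi)_\Lambda)\,b_K(X+k)\big]=\E\big[F(\omega,X,\phi_\Lambda)\,b_K(X-k)\big].
\]
\item[(R2)] For $x\in A$ there is a random variable $\kappa(x)>0$ with $\E[\kappa(x)\mid\omega]\le w(x)$ such that, on the interval $|s-X(x)|\le\kappa(x)^{-1/2}$, the function $b_x$ is positive and $C^2$ with $|(\log b_x)''|\le\kappa(x)$.
\item[(R3)] The conclusions of Proposition \ref{p.profile} for the set $\Lambda$ hold a.s.\ with $A$ in place of $S\setminus\Lambda$.
\end{itemize}
For a Laplacian Gibbs measure, the last argument of $F$ is omitted.
\end{defi}

\begin{prop}\label{p.reg}
If \eqref{e.Q} holds, or if the law of $\eta$ is translation invariant, then there is a regularization outside every finite $\Lambda$.
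\end{prop}

In both cases we attach random marks to sites. Mixture representations of this type are used for gradient models in \cite{BK07,BCS26}. The next lemma says that marking preserves (R1).

\begin{lem}\label{l.mark}
Suppose (R1) holds with $(\omega^0,A^0,g_x)$ in place of $(\omega,A,b_x)$. Suppose that for $x\in A^0$ and all $s$,
\[
g_x(s)=\int b(\sigma,s)\,\lambda_x(d\sigma),
\]
where $b\ge0$ is measurable and the $\sigma$-finite measure $\lambda_x$ depends measurably on $\omega^0$. Given all the previous variables, choose marks $\sigma_x$, $x\in A^0$, independently with laws $b(\sigma,X(x))\lambda_x(d\sigma)/g_x(X(x))$. Then (R1) holds for $\omega=(\omega^0,(\sigma_x))$, the set $A^0$, and $b_x=b(\sigma_x,\cdot)$.
\end{lem}

\begin{proof}
Positivity of $b_x(X(x))$ is clear. Let $J=K\cap A^0$. The laws of the marks outside $J$ are not changed by the shift, so we may integrate these marks out and assume that $F$ does not depend on them. Define
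\[
\widetilde F(\omega^0,X,\phi_\Lambda)=\frac{1}{g_J(X)\,g_J(X-k)}\int F(\omega,X,\phi_\Lambda)\,b_J(X)\,b_J(X-k)\prod_{x\in J}\lambda_x(d\sigma_x).
\]
When the denominator vanishes so does the integral, and we set $\widetilde F=0$. Integrating out the marks in $J$, the two sides of the desired identity become
\[
\E\big[\widetilde F(\omega^0,X+k,(\phi+\psi)_\Lambda)\,g_K(X+k)\big]
\quad\text{and}\quad
\E\big[\widetilde F(\omega^0,X,\phi_\Lambda)\,g_K(X-k)\big].
\]
These are equal by hypothesis.
\end{proof}

\subsection{Bounded Perturbations}

\begin{proof}[Proof of Proposition \ref{p.reg} under \eqref{e.Q}]
We remove the rough part of the potential at a random set of sites, as is done for two-dimensional spin systems in \cite{ISV02}. After moving a constant from $W$ to $V_0$, we have $-M\le W\le0$.

By Lemma \ref{l.shift}, (R1) holds with $\omega^0$ trivial, $A^0=\Z^d\setminus\Lambda$, $X=\eta$ and $g_x=f$. Write
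\[
f=b(0,\cdot)+b(1,\cdot),\qquad b(1,\cdot)=e^{-V_0}\le f .
\]
Take i.i.d.\ uniform variables $U_x\in[0,1]$, independent of the field. For $x\notin\Lambda$, let $\sigma_x$ be the indicator of $\{U_x\le e^{W(\eta(x))}\}$. These are the marks of Lemma \ref{l.mark}, so (R1) holds for $A^0$, and hence for $A=\{x\notin\Lambda:\sigma_x=1\}$.

On $A$ we have $b_x=e^{-V_0}$, so (R2) holds with $\kappa=w=1+\sup|V_0''|$. Finally, $A$ contains $B\setminus\Lambda$ for the Bernoulli set $B=\{x:U_x\le e^{-M}\}$. Proposition \ref{p.profile} with $S=B$ and constant weights gives (R3).
\end{proof}

\subsection{Arbitrary Potentials}

A general density $f$ need not dominate any nonzero continuous function. We first gain continuity by integrating out the heights on a sparse set. A similar decimation is used in \cite{CD12} to gain convexity.

\begin{proof}[Proof of Proposition \ref{p.reg} for translation invariant $\eta$]
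Let $S$ be the second set of Section \ref{s.profile}, independent of the field. The stars $\overline{\{x\}}$, $x\in S$, are disjoint.

\emph{Step 1: continuous weights.} For $x\in S$, let $x^+=x+(1,0,\dots,0)$, and put
\[
X(x)=\eta(x)+2d\,\eta(x^+),\qquad\zeta_x(y)=\eta(y)-\eta(x^+)\quad(y\sim x),
\]
\[
g_x(s)=\int_\R f(s-2dt)\prod_{y\sim x}f(\zeta_x(y)+t)\,dt .
\]
Let $\omega^0=(S,(\zeta_x)_{x\in S})$. The variables $X(x)$ and $\zeta_x$ are unchanged when $\phi$ is modified at a site of $S$. Up to a change of scale, $g_x$ is the convolution of the bounded integrable function $f$ with an integrable function. Hence it is continuous and integrable. A translation in $t$ gives
\begin{equation}\label{e.star}
g_x(X(x)+r)=\int_\R f(\eta(x)+r-2dt)\prod_{y\sim x}f(\eta(y)+t)\,dt .
\end{equation}
In particular $g_x(X(x))=Z_{\{x\}}(\eta)>0$ a.s.

\emph{Step 2: smooth weights.} For $\ell>0$, the set $\{g_x>\ell\}$ is a countable disjoint union of bounded open intervals. For such an interval $J=(a,a+r)$, and for $\beta\in\R$, put
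\[
\theta_J(s)=\log\frac{s-a}{a+r-s},\qquad
b\big((\ell,J,\beta),s\big)=\frac{\1_{\{s\in J\}}}{\sqrt{2\pi}}\exp\Big(-\frac12(\theta_J(s)-\beta)^2\Big).
\]
Integrating $b$ over $\beta$, summing over the components $J$ of $\{g_x>\ell\}$, and integrating over $\ell>0$ gives $g_x(s)$.

We attach the corresponding marks $\sigma_x=(\ell,J,\beta)$ to all $x\in S$. Explicitly, $\ell$ is uniform on $(0,g_x(X(x)))$, the interval $J$ is the component containing $X(x)$, and $\beta=\theta_J(X(x))+\gamma$ for an independent standard normal $\gamma$. Let $\omega=(\omega^0,(\sigma_x)_{x\in S})$ and $b_x=b(\sigma_x,\cdot)$.

Let $\delta$ be the distance from $X(x)$ to the complement of $J$. On $|s-X(x)|\le\delta/2$ we have $|\theta_J'|\le4/\delta$, $|\theta_J''|\le4/\delta^2$ and $|\theta_J-\beta|\le|\gamma|+2$. On this interval, therefore,
\[
|(\log b_x)''|=\big|(\theta_J')^2+(\theta_J-\beta)\theta_J''\big|\le\frac{24+4|\gamma|}{\delta^2}=:\kappa(x),
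\]
and $\kappa(x)^{-1/2}\le\delta/2$. Since $\delta\ge\frac r2e^{-|\theta_J(X(x))|}$,
\[
\kappa(x)\le4r^{-2}e^{2|\beta|}\cdot(24+4|\gamma|)e^{2|\gamma|}.
\]
The first factor is $\omega$-measurable and the second is integrable. Thus $w(x):=1+\E[\kappa(x)\mid\omega]$ is a.s.\ finite for $x\in S$. Put $w=\infty$ off $S$. The construction commutes with translations, so the law of $w$ is translation invariant and Proposition \ref{p.profile} applies.

\emph{Step 3: keeping away from $\Lambda$.} Now condition on the event that no star meets $\Lambda$. This event has positive probability, is $\omega$-measurable, and is independent of the field. The law of the field and the conditional expectations given $\omega$ are therefore unchanged. Put $A=S$, $X=\eta$ on $\Lambda$, and $X=0$ off $S\cup\Lambda$. Then (R2) and (R3) hold.

By Lemma \ref{l.mark}, it remains to prove (R1) for $(\omega^0,S,g_x)$. By independence we may regard $S$ as fixed. Let $k=\Delta\psi$ have support $K\subset S\cup\Lambda$. Then $k$ vanishes at all neighbors of points of $S$. For any $(t_x)\in\R^{K\cap S}$, the shift of $\phi$ by
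\[
\psi+\sum_{x\in K\cap S}t_x\1_x
\]
thus sends $(\omega^0,X,\phi_\Lambda)$ to $(\omega^0,X+k,(\phi+\psi)_\Lambda)$. Apply \eqref{e.shift} to this shift, taking the product over $K\cap\Lambda$ and the stars of the points of $K\cap S$. Then integrate over $(t_x)$. By \eqref{e.star}, the star of $x$ contributes $g_x(X(x)+k(x))$ on the left and $g_x(X(x)-k(x))$ on the right. This is (R1).
\end{proof}

\section{Marginals of the Laplacian Field}\label{s.marg}

We now use a regularization to compute the law of $\eta_\Lambda$. For a Gibbs measure in $d\ge5$ we also keep track of the vector
\begin{equation}\label{e.R}
R_\Lambda(x)=\phi(x)+\sum_{y\in\Lambda}G(x-y)\eta(y),\qquad x\in\Lambda .
\end{equation}

\begin{prop}\label{p.marg}
Suppose that a regularization outside $\Lambda$ exists.
\begin{itemize}
\item[(a)] There is a random vector $h\in D^\Lambda$ such that, given $h$, the law of $\eta_\Lambda$ is $\bigotimes_{x\in\Lambda}\nu_{h(x)}$. Moreover $\Delta h(x)=0$ a.s.\ whenever $\overline{\{x\}}\subset\Lambda$.
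\item[(b)] For a Gibbs measure in $d\ge5$, the law of $\eta_\Lambda$ given $(h,R_\Lambda)$ is also $\bigotimes_{x\in\Lambda}\nu_{h(x)}$.
\item[(c)] For a Gibbs measure, if $0\in\Lambda$ then $d\ge5$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: random shifts.} Call a random $\psi\in\cC$ admissible if it is $\omega$-measurable, takes countably many values, and $k=\Delta\psi$ is supported in $A\cup\Lambda$. For $k\in\cC_{A\cup\Lambda}$ and $e\in\cC_A$, put
\[
\rho(k)=\prod_{x\in\supp k}\frac{b_x(X(x)+k(x))}{b_x(X(x))},\qquad
L(e)=\sum_{x\in A}e(x)\,(\log b_x)'(X(x)).
\]
By summing over the values of $\psi$, we can use (R1) for admissible shifts. Taking $F=1/b_K(X-k)$ where this is finite, and $F=0$ elsewhere, gives
\begin{equation}\label{e.mean}
\E\rho(k)\le1 .
\end{equation}
Replacing $F$ by $F/\max(b_K(X),b_K(X-k))$ gives
\begin{equation}\label{e.metro}
\E\big[F(\omega,X+k,(\phi+\psi)_\Lambda)\min(1,\rho(k))\big]=\E\big[F(\omega,X,\phi_\Lambda)\min(1,\rho(-k))\big].
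\end{equation}
The weights in \eqref{e.metro} are bounded, so convergence in probability will suffice to pass to limits.

Let $e_n\in\cC_A$ be $\omega$-measurable, with $\|e_n\|_w\le\varepsilon_n$ for deterministic $\varepsilon_n\to0$. By (R2), $\sum_x\kappa(x)e_n(x)^2$ has mean at most $\varepsilon_n^2$. When this sum is at most $1$, Taylor's theorem gives $|\log\rho(e_n)-L(e_n)|\le\frac12\sum_x\kappa(x)e_n(x)^2$. Hence
\begin{equation}\label{e.taylor}
\log\rho(e_n)-L(e_n)\to0\quad\text{in probability}.
\end{equation}

\emph{Step 2: small shifts in $\cY$ have no linear term.} Suppose in addition that $e_n=\Delta\psi_n$ with $\psi_n$ admissible. We compare the two opposite shifts, as in Pfister's proof of the Mermin--Wagner theorem \cite{P81}. By \eqref{e.taylor}, $\rho(e_n)\rho(-e_n)\to1$ in probability. By \eqref{e.mean} and Fatou's lemma,
\[
\limsup_n\E\Big(\sqrt{\rho(e_n)}-\sqrt{\rho(-e_n)}\Big)^2\le2-2\liminf_n\E\sqrt{\rho(e_n)\rho(-e_n)}\le0 .
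\]
It follows that
\begin{equation}\label{e.small}
\rho(\pm e_n)\to1\quad\text{and}\quad L(e_n)\to0\quad\text{in probability}.
\end{equation}

This proves (c). If $d\le4$, then (R3) gives admissible $\psi_n$ with $\psi_n(0)=1$, $\Delta\psi_n\in\cC_A$ and $\|\Delta\psi_n\|_w\le1/n$. To make the choice measurable, take the first suitable function in an enumeration of the rational elements of $\cC$. By \eqref{e.metro} and \eqref{e.small}, the variables $\phi(0)+1$ and $\phi(0)$ have the same law, which is impossible.

\emph{Step 3: the definition of $h$.} For $x\in\Lambda$, use (R3) in the same way to choose admissible $\psi_n^x$ with
\[
\Delta\psi_n^x=\1_x+e_n^x,\qquad e_n^x\in\cC_A,\qquad\|e_n^x\|_w\le1/n .
\]
Since $e_n^x-e_{n'}^x=\Delta(\psi_n^x-\psi_{n'}^x)$, \eqref{e.small} shows that $L(e_n^x)$ is Cauchy in probability. Let $h(x)$ be its limit. We fix a version of $h$ that is a measurable function of $\omega$ and of the coordinates of $X$ outside $\Lambda$.

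For deterministic $v\in\R^\Lambda$, put $\psi_n^v=\sum_xv(x)\psi_n^x$ and $e_n^v=\sum_xv(x)e_n^x$. Then $\psi_n^v$ is admissible, $\Delta\psi_n^v=v+e_n^v$, and $L(e_n^v)\to\inner{h,v}$ in probability. If $\overline{\{x\}}\subset\Lambda$ and $v=\Delta\1_x$, then $e_n^v=\Delta(\psi_n^v-\1_x)$. So \eqref{e.small} gives $\Delta h(x)=\inner{h,v}=0$.

\emph{Step 4: the limiting shift.} Put $q(y)=f_\Lambda(y)e^{\inner{h,y}}$ for $y\in\R^\Lambda$. By \eqref{e.taylor},
\[
\rho\big(\pm(v+e_n^v)\big)\to\frac{q(\eta_\Lambda\pm v)}{q(\eta_\Lambda)}\quad\text{in probability}.
\]
The shift by $\psi_n^v$ changes $X$ by $v+e_n^v$, which tends to $v$ uniformly. In case (b), we have $\psi_n^v=-G*(v+e_n^v)$, so the shift changes $R_\Lambda$ by $\psi_n^v+G*v=-G*e_n^v$. This tends to $0$, because $G\in\ell^2(\Z^d)$ for $d\ge5$. In case (a), the variable $R_\Lambda$ is to be omitted from what follows.

We let $n\to\infty$ in \eqref{e.metro}, for bounded $F$ which, for each $\omega$, depends continuously on a fixed finite set of coordinates of $(X,R_\Lambda)$. This yields
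\begin{multline}\label{e.limit}
\E\bigg[F(\omega,X+v,R_\Lambda)\min\Big(1,\frac{q(\eta_\Lambda+v)}{q(\eta_\Lambda)}\Big)\bigg]\\
=\E\bigg[F(\omega,X,R_\Lambda)\min\Big(1,\frac{q(\eta_\Lambda-v)}{q(\eta_\Lambda)}\Big)\bigg].
\end{multline}
Both sides are integrals of $F$ against finite measures, so \eqref{e.limit} extends to all measurable $F\ge0$.

The shift by $v$ does not change $h$. Given a measurable $H\ge0$, we may therefore apply \eqref{e.limit} to
\[
F=H(y,h,R_\Lambda)\,\max\big(q(y),q(y-v)\big)\,e^{-\inner{h,y-v}},\qquad y=X_\Lambda .
\]
We obtain
\[
\E\big[H(\eta_\Lambda+v,h,R_\Lambda)\,q(\eta_\Lambda+v)\,e^{-\inner{h,\eta_\Lambda}}\big]
=\E\big[H(\eta_\Lambda,h,R_\Lambda)\,f_\Lambda(\eta_\Lambda-v)\big].
\]
This holds for every $v\in\R^\Lambda$. Integrating over $v$ and using $\int f=1$ gives
\begin{equation}\label{e.final}
\E H(\eta_\Lambda,h,R_\Lambda)=\E\bigg[e^{-\inner{h,\eta_\Lambda}}\int_{\R^\Lambda}H(y,h,R_\Lambda)\,q(y)\,dy\bigg].
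\end{equation}
Taking $H=1$ shows that $\int q<\infty$ a.s., that is, $h\in D^\Lambda$. The right side of \eqref{e.final} is unchanged when $H$ is replaced by its average in $y$ with respect to $q/\int q$. Hence $q/\int q$ is the conditional density of $\eta_\Lambda$ given $(h,R_\Lambda)$. This proves (a) and (b).
\end{proof}

\section{Proofs of the Main Theorems}\label{s.proofs}

\subsection{The Laplacian Field}

\begin{proof}[Proof of Theorems \ref{t.inv} and \ref{t.all}]
Mixtures of the $\PP_h$ are Laplacian Gibbs measures by Lemma \ref{l.easy}. By Lemma \ref{l.unique}, such a mixture determines the finite-dimensional marginals of its mixing measure, and hence the mixing measure itself.

Conversely, take a Laplacian Gibbs measure, and assume that it is translation invariant or that \eqref{e.Q} holds. By Propositions \ref{p.reg} and \ref{p.marg}(a), for every finite $\Lambda$ there is a probability measure $\pi_\Lambda$ on $D^\Lambda$ such that $\eta_\Lambda$ has law
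\[
\int\bigotimes_{x\in\Lambda}\nu_{h(x)}\,\pi_\Lambda(dh).
\]
By Lemma \ref{l.unique}, the $\pi_\Lambda$ are consistent. They are thus the marginals of a probability measure $\pi$ on $D^{\Z^d}$. By the last claim of Proposition \ref{p.marg}(a), $\pi$ is carried by $\cH_D$. So $\eta$ has law $\int\PP_h\,\pi(dh)$. This proves Theorem \ref{t.all}, since an affine bijection preserves extreme points.

If the law of $\eta$ is translation invariant, then so is $\pi$, by uniqueness. By Theorem \ref{t.BR}, $\pi$ is carried by constant functions. The mixture is ergodic only if $\pi$ is a point mass, and $m$ is injective. This proves Theorem \ref{t.inv}.
\end{proof}

\subsection{The Heights}

The statements for $d\le4$ in Theorems \ref{t.hinv} and \ref{t.hall} follow from Propositions \ref{p.reg} and \ref{p.marg}(c). For the rest of this subsection, $d\ge5$.

\begin{lem}\label{l.heights}
Let $\phi$ be distributed by a Gibbs measure under which $\eta$ has law $\PP_h$. Assume that $h$ is constant or that \eqref{e.Q} holds. Then $h$ is localizing, and $u=\phi-\Phi_h(\eta)$ is harmonic and independent of $\eta$.
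\end{lem}

\begin{proof}
By Lemma \ref{l.unique}, the random vector in Proposition \ref{p.marg} is a.s.\ the deterministic vector $h_\Lambda$. Part (b) of that proposition then says that $R_\Lambda$ is independent of $\eta_\Lambda$. By \eqref{e.R}, for $0\in\Lambda$ and $\xi\in\R$,
\[
|\E e^{i\xi\phi(0)}|\le\prod_{y\in\Lambda}|\E e^{i\xi G(y)\eta(y)}| .
\]
The product over all of $\Z^d$ is therefore positive for small $\xi$. By Lemma \ref{l.series}, $h$ is localizing.

By \eqref{e.Phi}, $u(x)=\lim_n(R_{\Box_n}(x)-c_n(x))$ a.s., with $c_n$ deterministic. Fix $j$. For $n\ge j$, the vector $R_{\Box_n}$ is independent of $\eta_{\Box_j}$. Letting $n\to\infty$, we see that $u_{\Box_j}$ is independent of $\eta_{\Box_j}$. As $j$ is arbitrary, $u$ is independent of $\eta$. Finally, $\Delta u=\eta-\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.hinv}]
For $t\in D_*$, the series in \eqref{e.rep} converges by Lemma \ref{l.moment}. For fixed $(t,u)$, the right side of \eqref{e.rep} is a map satisfying \eqref{e.equiv}. By Lemma \ref{l.easy}, the laws in the theorem are Gibbs measures.

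Conversely, take a Gibbs measure with a translation invariant Laplacian field. By Theorem \ref{t.inv}, $\eta$ is i.i.d.\ with law $\nu_t$ given a random $t$. The parameter $t$ is a.s.\ a function of the limiting average of $\arctan\eta(x)$ over $\Box_n$, which is invariant under shifts by $\cC$. So the conditional law of $\phi$ given $t$ is a.s.\ a Gibbs measure. Lemmas \ref{l.heights} and \ref{l.moment}, applied to this law, give $t\in D_*$ and the representation \eqref{e.rep}.

By Lemma \ref{l.moment}, the series in \eqref{e.rep} commutes a.s.\ with translations. So if $u$ is a constant function, the law of $\phi$ is translation invariant. Conversely, if the law of $\phi$ is translation invariant, then so is that of $u$. Each increment $u(\cdot+z)-u$ is harmonic, and hence constant by Theorem \ref{t.BR}. Thus $u$ is affine. Its one-point marginals are all equal, so its slope vanishes.
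\end{proof}

\begin{proof}[Proof of Theorem \ref{t.hall}]
Let $\mu$ be the law of $\Phi_h(\eta)+u$ as in the theorem. It is a Gibbs measure by Lemma \ref{l.easy}. Suppose $\mu$ is the average of Gibbs measures $\mu_1$ and $\mu_2$. By Theorem \ref{t.all}, $\eta$ has law $\PP_h$ under each $\mu_i$. By absolute continuity, $\phi=\Phi_h(\eta)+u$ holds $\mu_i$-a.s. Hence $\mu_i=\mu$, and $\mu$ is extremal.

Conversely, let $\mu$ be an extremal Gibbs measure, and let $\PP$ be the law of $\eta$. Suppose that $g\PP$ is a Laplacian Gibbs measure for a bounded density $g$. Let $\Gamma_\Lambda$ be the conditional expectation under $\PP$ given the events invariant under $\Delta\R^\Lambda$. The DLR equations for $g\PP$ give
\[
\E[gF]=\E[g\,\Gamma_\Lambda F]=\E[(\Gamma_\Lambda g)F]
\]
for all bounded $F(\eta)$. So $g=\Gamma_\Lambda g$ a.s.\ for every $\Lambda$, and therefore $g(\Delta\phi)\mu$ satisfies \eqref{e.DLR}. Extremality of $\mu$ forces $g=1$. Thus $\PP$ is extremal, and $\PP=\PP_h$ by Theorem \ref{t.all}. By Lemma \ref{l.heights}, $h$ is localizing. The harmonic function $u=\phi-\Phi_h(\eta)$ is invariant under shifts by $\cC$, so it is deterministic by extremality.

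Now let $\inf V_0''>0$. Then $D=\R$, and $m$ is a bijection of $\R$ with inverse $I'$. By the Brascamp--Lieb inequality, the probability measure proportional to $e^{ts-V_0(s)}ds$ has variance at most $1/\inf V_0''$. The density of $\nu_t$ with respect to it is at most $e^{\sup W-\inf W}$. Hence $\sup_t\Var\nu_t<\infty$. Since $G\in\ell^2(\Z^d)$, every harmonic $h$ is localizing, and $G*(\eta-m\circ h)$ converges a.s.\ and in $L^2$. The extremal Gibbs measures are thus the laws of
\[
\phi=u-G*(\eta-m\circ h),\qquad\eta\sim\PP_h,\qquad\Delta h=0,\qquad\Delta u=m\circ h .
\]
Here $u=\E\phi$ and $h=I'(\Delta u)$, so the pairs $(h,u)$ correspond bijectively to the solutions of \eqref{e.EL}.
\end{proof}

\subsection{Superquadratic Potentials}

\begin{proof}[Proof of Proposition \ref{p.counter}]
Let $t\ne0$ and $V'(r)=t$. Integration by parts gives
\[
\int(s-r)(V'(s)-V'(r))\,\nu_t(ds)=1 ,
\]
and the integrand is at least $\frac p2|r|^{p-2}(s-r)^2$. Hence $\Var\nu_t\le C|t|^{-\alpha}$, where $\alpha=\frac{p-2}{p-1}\in(0,1)$.

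Let $\lambda>1$ solve $\lambda+\lambda^{-1}=6$, and let $a_1,\dots,a_d$ be independent standard normals. With indices taken modulo $d$, the function
\[
h(x)=\sum_{i=1}^da_i(-1)^{x_{i+1}}(\lambda^{x_i}+\lambda^{-x_i})
\]
is harmonic. Each $h(x)$ is Gaussian with standard deviation at least $\lambda^{|x|_\infty}$, so $\E|h(x)|^{-\alpha}\le C\lambda^{-\alpha|x|_\infty}$. We can therefore fix the $a_i$ so that
\begin{equation}\label{e.summ}
\sum_x(1+|x|)^2\Var\nu_{h(x)}<\infty .
\end{equation}

Under $\PP_h$, the series $T=\sum_x(\eta(x)-m(h(x)))$ converges a.s.\ and in $L^2$. It is centered, non-degenerate, and invariant under shifts by $\cY$. Conditioning on $\{T>0\}$ and on its complement writes $\PP_h$ as a convex combination of two distinct Laplacian Gibbs measures. By Lemma \ref{l.unique}, they cannot both be mixtures of the $\PP_{h'}$.

For $d=2$, let $G$ be the multiple of the potential kernel with $\Delta G=-\1_0$. Then $|G(x)|\le C(1+|x|)$ for every $d\ge2$. Choose $u$ with $\Delta u=m\circ h$. By \eqref{e.summ}, $\Phi(\eta)=u-G*(\eta-m\circ h)$ is defined $\PP_h$-a.s. It satisfies \eqref{e.equiv}, so its law is a Gibbs measure by Lemma \ref{l.easy}.
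\end{proof}

\section{Mixtures and Random Series}\label{s.aux}

This section contains the elementary facts used above. Note first that $\Delta$ maps $\R^{\Z^d}$ onto itself. To solve $\Delta u=c$, set $u=0$ on two adjacent coordinate hyperplanes, and solve for the other layers one at a time.

\begin{lem}\label{l.unique}
For finite $\Lambda$, a probability measure $\pi$ on $D^\Lambda$ is determined by the mixture $\int\bigotimes_{x\in\Lambda}\nu_{h(x)}\,\pi(dh)$.
\end{lem}

\begin{proof}
Put $M(h)=\int f_\Lambda(y)e^{\inner{h,y}}dy$. The mixture has density $f_\Lambda\mathcal L_\pi$, where
\[
\mathcal L_\pi(y)=\int e^{\inner{h,y}}M(h)^{-1}\pi(dh).
\]
If $\pi$ and $\pi'$ give the same mixture, then $\mathcal L_\pi$ and $\mathcal L_{\pi'}$ are finite and equal on a set $E$ of positive Lebesgue measure. Both are finite and real analytic in the interior of the convex hull of $E$, which contains almost all of $E$. So they agree on this nonempty open set, and uniqueness for Laplace transforms gives $\pi=\pi'$.
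\end{proof}

\begin{lem}\label{l.series}
Let $d\ge5$ and $\eta\sim\PP_h$. Then $h$ is localizing if and only if $\prod_y|\E e^{i\xi G(y)\eta(y)}|>0$ for all small $\xi$. In that case there are deterministic functions $c_n$ such that
\begin{equation}\label{e.Phi}
\Phi_h(\eta)(x)=\lim_{n\to\infty}\Big(c_n(x)-\sum_{y\in\Box_n}G(x-y)\eta(y)\Big)
\end{equation}
exists a.s.\ for all $x$ and satisfies \eqref{e.equiv}.
\end{lem}

\begin{proof}
We use the classical theory of essentially convergent series \cite[Chapter III, Section 2]{D53}. For independent variables $Y_j$ with independent copies $Y_j'$, the following are equivalent:
\begin{itemize}
\item $\sum_j(Y_j-a_j)$ converges a.s.\ for some constants $a_j$;
\item $\prod_j|\E e^{i\xi Y_j}|>0$ for all small $\xi$;
\item $\sum_j\E\min(1,(Y_j-Y_j')^2)<\infty$.
\end{itemize}
This gives the first claim. Since $G(x-\cdot)\le C_xG$, it also gives $c_n$ for which the limit \eqref{e.Phi} exists a.s.\ for all $x$.

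For large $n$, the Laplacian at $x$ of the expression in \eqref{e.Phi} is $\Delta c_n(x)+\eta(x)$. So $\Delta c_n$ converges pointwise to a deterministic function $c$. Subtracting from every $c_n$ one solution $a$ of $\Delta a=c$, we get $\Delta\Phi_h(\eta)=\eta$. The set where the limit exists is $\cY$-invariant, and the second identity in \eqref{e.equiv} follows from $G*\Delta\psi=-\psi$.
\end{proof}

\begin{lem}\label{l.moment}
Let $d\ge5$ and $t\in D$. The constant function $t$ is localizing if and only if $t\in D_*$. In that case the series in \eqref{e.rep} converges a.s.\ and unconditionally in $L^1$, and it differs from $-\Phi_t(\eta)$ by a deterministic function.
\end{lem}

\begin{proof}
For $r\ge1$, splitting the sums at $|y|=r^{1/(d-2)}$ gives
\[
\sum_y\min\big(1,r^2G(y)^2\big)\asymp\sum_y\min\big(rG(y),r^2G(y)^2\big)\asymp r^{d/(d-2)} .
\]
Both sums are bounded for $r\le1$. So \eqref{e.loc} holds if and only if $\E|\eta(0)-\eta'(0)|^{d/(d-2)}<\infty$, which is equivalent to $t\in D_*$.

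In that case the independent centered variables $Y_y=G(x-y)(\eta(y)-m(t))$ satisfy $\sum_y\E\min(|Y_y|,Y_y^2)<\infty$. Split each $Y_y$ according to whether $|Y_y|\le1$, and center both parts. The small parts have summable variances, and the large parts have summable $L^1$ norms. This proves the convergence. The last claim holds because the partial sums differ from the negatives of the expressions in \eqref{e.Phi} by deterministic functions.
\end{proof}

\end{document}
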